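\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ra}{\mathbf{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\zbar}{\bar{z}}
\newcommand{\seq}{\subseteq}
\newcommand{\vphi}{\varphi}
\newcommand{\op}{\mathrm{op}}
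\newcommand{\Ex}[1]{\mathbb{E}\llbracket #1\rrbracket}

\def\NSOP{\operatorname{NSOP}}
\def\SOP{\operatorname{SOP}}
\def\NIP{\operatorname{NIP}}
\def\TP{\operatorname{TP}}
\def\Th{\operatorname{Th}}
\def\tp{\operatorname{tp}}

\begin{document}

\title{Order properties of Keisler randomizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the Keisler randomization $T^R$ of a complete theory $T$, discrete or continuous, with respect to the strong and strict order properties. We first show that, for every $n\geq 3$, $T^R$ has $\SOP_n$ if and only if $T$ does. We then show that $T^R$ has the strict order property if and only if $T$ does, which answers a question of Ben Yaacov. Both results come from studying cycles in the $2$-types of indiscernible sequences. In contrast, no randomization has the fully finite strong order property.
\end{abstract}

\maketitle

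\section{Introduction}

The randomization of a complete theory $T$ is the continuous theory $T^R$ of random variables with values in models of $T$. It was introduced by Keisler \cite{Ke}, and given its present form in \cite{BK} and \cite{BYrandom}. The types of $T^R$ are the Keisler measures of $T$, so asking whether a property passes to $T^R$ amounts to asking whether it survives when types are replaced by measures. Stability passes to $T^R$ \cite{BK}, as do $\NIP$ \cite{BYVC} and its higher arity versions \cite{ChTo}. Simplicity does not, since $T^R$ has $\TP_2$ whenever $T$ has the independence property \cite{BYrandom}. More recently, Ben Yaacov, Chernikov, and Ramsey have announced that $\NSOP_1$ is preserved (see \cite{Ho}).

In \cite[Question 4.14]{BYrandom}, Ben Yaacov asks whether the independence property in $T$ forces the strict order property in $T^R$ or whether, on the contrary, randomization preserves the absence of the strict order property. Some care with definitions is needed here. Hanson \cite{Ha} showed that the continuous strict order property proposed in \cite{BYrandom} is equivalent to instability (see the discussion in \cite{Kh}), and with that definition the question reduces to the preservation of stability. The question keeps its content for the stronger definition, by increasing chains, which directly extends Shelah's and is studied in \cite{Kh} and \cite{KP}. This is the definition we use. Khanaki and Pourmahdian \cite{KP} note that it passes from $T$ to $T^R$. Thus we are left with two questions.
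\begin{enumerate}
\item Can randomization move a theory upward in Shelah's $\SOP_n$-hierarchy?
\item Can $T^R$ have the strict order property when $T$ does not?
\end{enumerate}
We show that the answer to both is no. Our first main result (Corollary \ref{cor:SOPn}) is that $T$ and $T^R$ lie at the same level of the $\SOP_n$-hierarchy, and even of Mutchnik's real-valued refinement of it. For discrete $T$, the case $n=3$ also follows from the announced theorem on $\NSOP_1$, because $\SOP_1$, $\SOP_2$, and $\SOP_3$ coincide by work of Mutchnik \cite{Mu1} and Chernikov \cite{Ch}. We know of no earlier result for $n\geq 4$. Our second main result (Theorem \ref{thm:SOP}) is that $T^R$ has the strict order property if and only if $T$ does. Here the witnesses are arbitrary definable predicates. For discrete $T$ we also prove the version for formulas (Theorem \ref{thm:discrete}), so that the property on the side of $T$ is exactly the classical one.

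The starting point is an idea from Conant and Terry's study of the Urysohn sphere \cite{CoTe}, which they credit to Scow in the discrete case: $\NSOP_n$ says that the $2$-type of every indiscernible sequence can be amalgamated around an $n$-cycle. This condition does not mention formulas, and it behaves well under averaging. We combine it with a representation of the $2$-type of an indiscernible sequence in $T^R$ as an average of $2$-types arising from indiscernible sequences in $T$. The representation rests on Kallenberg's theorem on spreadable arrays. Representation theorems for random arrays were applied to randomizations earlier by Chernikov and Towsner \cite{ChTo}.

The strict order property requires more. Cycles of unbounded length are not enough to detect it, since the Urysohn sphere has $\SOP_n$ for all $n$ and no strict order. So an order in $T^R$ must be turned into a relation in $T$ which is transitive exactly, and not just up to a small error. To do this we make the order convex, dualize its transitivity into a tree of triangle inequalities, and use monotone convergence to find one sequence along which all of these inequalities can be summed.

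The paper is organized as follows. In Section \ref{sec:MT} we recall cyclic sequences, describe the strict order property in similar terms, and state the facts we need about randomizations. Section \ref{sec:main} begins with the representation of indiscernible sequences in $T^R$. We then treat the $\SOP_n$-hierarchy, the strict order property, and discrete theories, in that order. Section \ref{sec:Qs} contains some questions. Two routine arguments are postponed to Appendix \ref{appMT}.

\section{Continuous Model Theory}\label{sec:MT}

Our reference for continuous logic is \cite{BBHU}. Throughout, $T$ is a complete theory, possibly many-sorted, with monster model $\M$. Discrete theories are regarded as a special case. The letters $a,b,c,x,y,z$ denote finite tuples. A \emph{predicate} is a continuous real-valued function on a space of types over $\emptyset$, that is, a definable predicate. We keep the word \emph{formula} for the finitary expressions built with connectives and quantifiers.

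Once a tuple of variables $x$ is fixed, $S_n$ denotes the space of types in $n$ copies $x^0,\ldots,x^{n-1}$ of $x$. If $p=\tp(a,b)\in S_2$, then $p^{\op}=\tp(b,a)$. The \emph{$2$-type} of an indiscernible sequence $(a^l)_{l<\omega}$ is $\tp(a^0,a^1)$. We use freely that indiscernible sequences can be extracted while keeping closed conditions which hold on all increasing tuples (see the appendix of \cite{CoTe}).

\subsection{Classification Theory}

The strong order properties are due to Shelah \cite{Sh}. We use the continuous versions from \cite{CoTe}.

\begin{definition}
Let $n\geq 3$. We say $T$ has $\SOP_n$ if there are a formula $\vphi(x,y)$, a sequence $(a^l)_{l<\omega}$, and $\epsilon>0$, such that $\vphi(a^l,a^m)=0$ whenever $l<m$, but there are no $(b^i)_{i\in\mathbb{Z}/n\mathbb{Z}}$ with $\vphi(b^i,b^{i+1})<\epsilon$ for all $i$. We say $T$ has the \textbf{fully finite strong order property}, $\SOP_\infty$, if one choice of $\vphi$, $(a^l)_{l<\omega}$, and $\epsilon$ works for all $n$.
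\end{definition}

By a \emph{digraph} we mean a finite directed graph without loops.

\begin{definition}
An indiscernible sequence with $2$-type $p$ \textbf{carries} a digraph $D$ if there are tuples $(b^v)_{v\in D}$ such that $\tp(b^u,b^v)=p$ for every edge $(u,v)$ of $D$. It is \textbf{$n$-cyclic} if it carries the directed cycle of length $n$.
\end{definition}

\begin{fact}[{\cite[Section 2.1]{CoTe}}]\label{fact:cyclic}
For $n\geq 3$, $T$ is $\NSOP_n$ if and only if every indiscernible sequence in $\M$ is $n$-cyclic.
\end{fact}

Mutchnik \cite{Mu2} defines $\NSOP_r$ for real $r\geq 3$ by replacing the $n$-cycle with the directed graph on the unit circle in which each point has an edge to every other point at most $2\pi/r$ ahead of it. By compactness, a discrete theory is $\NSOP_r$ if and only if every indiscernible sequence carries every finite subgraph of this graph. We take this as the definition for continuous theories.

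\begin{definition}\label{def:SOP}
A predicate $\psi(x,z)$ has the \textbf{strict order property}, $\SOP$, if there are $\epsilon>0$ and $(a^l,c^l)_{l<\omega}$ such that, for all $l<\omega$,
\begin{enumerate}[$(i)$]
\item $\psi(a^l,c)\leq\psi(a^{l+1},c)$ for every $c$ in $\M$, and
\item $\psi(a^l,c^l)+\epsilon\leq\psi(a^{l+1},c^l)$.
\end{enumerate}
We say $T$ has $\SOP$ if some predicate does.
\end{definition}

Up to passing to subsequences, this is the condition used in \cite{Kh} and \cite{KP}. For the indicator function of a discrete formula it is Shelah's definition. We want a criterion for $\SOP$ in the spirit of Fact \ref{fact:cyclic}.

\begin{definition}
A set $P\seq S_2$ is \textbf{transitive} if $\tp(a,b)\in P$ and $\tp(b,c)\in P$ imply $\tp(a,c)\in P$. An indiscernible sequence with $2$-type $p$ is \textbf{reversible} if every closed transitive set containing $p$ also contains $p^{\op}$.
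\end{definition}

Any $n$-cyclic sequence is reversible, as one sees by applying transitivity along $n-1$ edges of the cycle. The next proposition is probably folklore (compare the treatment of quasi-metrics in \cite{Ha}). It is proved in Appendix \ref{appMT}.

\begin{proposition}\label{prop:rev}
$T$ is $\NSOP$ if and only if every indiscernible sequence in $\M$ is reversible. Moreover, if $\psi(x,z)$ has $\SOP$, then some indiscernible sequence fails to be reversible with respect to the closed transitive set defined by
$$
\sup_z\max\{\psi(x,z)-\psi(y,z),0\}=0.
$$
\end{proposition}

\subsection{Randomizations}

For a compact Hausdorff space $X$, let $\fM(X)$ be the compact convex set of regular Borel probability measures on $X$, with the weak$^*$ topology. We write $\rho(f)$ for $\int f\,d\rho$. A continuous surjection $Z\to X$ of compact Hausdorff spaces induces a surjection $\fM(Z)\to\fM(X)$, because the image is compact and convex and contains the point masses.

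For each predicate $\vphi(x)$ of $T$ there is a predicate $\Ex{\vphi(x)}$ of $T^R$, giving the expected value of $\vphi$ at a random tuple.

\begin{fact}[{\cite{BK}, \cite[Section 3]{BYrandom}}]\label{fact:types}
The theory $T^R$ is complete. Sending a type of $T^R$ to the functional $\vphi\mapsto\Ex{\vphi}$ is a homeomorphism from $S_x(T^R)$ onto $\fM(S_x(T))$. Restricting or permuting variables corresponds to taking image measures.
\end{fact}

We identify types of $T^R$ with measures. For $\rho\in\fM(S_n)$, we let $\rho_{ij}\in\fM(S_2)$ be its restriction to $(x^i,x^j)$. Taking point masses, an indiscernible sequence in $\M$ with $2$-type $p$ gives an indiscernible sequence in $T^R$ with $2$-type $\delta_p$.

The theory $T^R$ also has an auxiliary sort, consisting of $[0,1]$-valued random variables in \cite{BYrandom} and of events in \cite{BK}. This is the randomization of a compact sort, $[0,1]$ or $\{0,1\}$, which we may add to $T$. Indiscernible sequences are constant in such a sort, so adding it does not affect any property considered here. Thus auxiliary variables need no separate treatment.

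Finally, we need the two-dimensional case of Kallenberg's extension of the Aldous--Hoover theorem.

\begin{fact}[{\cite[Theorem 7.15]{Ka}}]\label{fact:Kall}
Let $(X_{ij})_{i<j<\omega}$ be random variables with values in a Borel set $B\seq\R^d$, whose joint distribution is unchanged by passing to any infinite subsequence of the indices. Then there is a Borel function $H\colon[0,1]^4\to B$ such that $(X_{ij})_{i<j}$ has the same distribution as $(H(\alpha,\xi_i,\xi_j,\zeta_{ij}))_{i<j}$, where $\alpha$, the $\xi_i$, and the $\zeta_{ij}$ are independent and uniform on $[0,1]$.
\end{fact}

\section{The randomization}\label{sec:main}

For this section, fix a finite tuple of variables $x$.

\subsection{Indiscernible sequences in $T^R$}

The $2$-type of an indiscernible sequence in $T^R$ need not be supported on $2$-types of indiscernible sequences in $\M$. For instance, if $T$ has two constants and we choose one of them by an independent coin toss for each term, then two terms take different constants as values with probability $\frac12$. The remedy is to pass to longer tuples and compare \emph{different} coordinates.

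\begin{definition}
Given $N\geq 2$, let $E_N$ be the set of $2$-types of indiscernible sequences $(\bbar^l)_{l<\omega}$ in $\M$, where $\bbar^l=(b^l_1,\ldots,b^l_N)$ and each $b^l_s$ is an $x$-tuple. If $q=\tp(\bbar^0,\bbar^1)\in E_N$ and $1\leq s,t\leq N$, let $q_{st}=\tp(b^0_s,b^1_t)\in S_2$.
\end{definition}

The set $E_N$ is compact, being a continuous image of the compact set of types of indiscernible sequences.

\begin{lemma}\label{lem:sample}
Let $\mu\in\fM(S_2)$ be the $2$-type of an indiscernible sequence in $T^R$. Suppose $g_{st}\in C(S_2)$, for distinct $s,t\in\{1,\ldots,N\}$, are such that $\sum_{s\neq t}\mu(g_{st})<0$. Then there is $q\in E_N$ with $\sum_{s\neq t}g_{st}(q_{st})<0$.
\end{lemma}
\begin{proof}
Let $(\ra^i)_{i<\omega}$ be the sequence. The types of its initial segments are coherent measures on the spaces $S_n$, so they determine a joint distribution for the bounded random vectors
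$$
X_{ij}=(g_{st}(x^i,x^j))_{s\neq t},\qquad i<j<\omega.
$$
By indiscernibility, Fact \ref{fact:Kall} applies, and gives a bounded function $H=(H_{st})_{s\neq t}$. Set $W_{st}(w,u,v)=\int_0^1H_{st}(w,u,v,z)\,dz$. Then
$$
\int_{[0,1]^{N+1}}\sum_{s\neq t}W_{st}(w,u_s,u_t)\,dw\,du_1\cdots du_N=\sum_{s\neq t}\mu(g_{st})<0.
$$
Hence there are rationals $c_{st}$, with $\sum_{s\neq t}c_{st}<0$, such that
$$
A=\{(w,u_1,\ldots,u_N):W_{st}(w,u_s,u_t)<c_{st}\text{ for all }s\neq t\}
$$
has Lebesgue measure $\delta>0$.

Fix $M<\omega$. For $l<M$ and $1\leq s\leq N$, write $(l,s)$ for the index $lN+s$. Consider the event
$$
(\alpha,\xi_{(l_1,1)},\ldots,\xi_{(l_N,N)})\in A\quad\text{for all }l_1,\ldots,l_N<M.\eqno{(*)}
$$
By Jensen's inequality, replacing one coordinate by $M$ independent copies, and requiring a given event for each copy, turns a probability $\gamma$ into a probability at least $\gamma^M$. Doing this for each of the $N$ coordinates shows that $(*)$ has probability at least $\delta^{M^N}>0$.

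Suppose $(*)$ holds, and let $i=(l,s)$ and $j=(m,t)$, where $l<m<M$ and $s\neq t$. Then $i<j$ and $W_{st}(\alpha,\xi_i,\xi_j)<c_{st}$. So, conditional on $\alpha$ and all the $\xi$'s, the event $H_{st}(\alpha,\xi_i,\xi_j,\zeta_{ij})<c_{st}$ has positive probability. These finitely many events are conditionally independent, since each depends on its own $\zeta_{ij}$. Therefore they hold simultaneously with positive probability. In particular, some type of $T$ satisfies the corresponding inequalities, and realizing it gives tuples $b^l_s$ in $\M$ with
$$
g_{st}(b^l_s,b^m_t)<c_{st}\quad\text{for all }l<m<M\text{ and }s\neq t.
$$
As $M$ was arbitrary, we can extract an indiscernible sequence whose $2$-type $q$ satisfies $g_{st}(q_{st})\leq c_{st}$ for all $s\neq t$.
\end{proof}

\begin{proposition}\label{prop:sample}
Let $\mu\in\fM(S_2)$ be the $2$-type of an indiscernible sequence in $T^R$, and let $N\geq 2$. There is $\theta\in\fM(E_N)$ such that, for all $s\neq t$, the image of $\theta$ under $q\mapsto q_{st}$ is $\mu$.
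\end{proposition}
\begin{proof}
For $\theta\in\fM(E_N)$, let $\theta_{st}$ be the image in question. The families $(\theta_{st})_{s\neq t}$ form a compact convex subset of $\fM(S_2)^{N(N-1)}$. If the family with all entries $\mu$ is not in this set, then the Hahn--Banach theorem gives $g_{st}\in C(S_2)$ such that, after subtracting a constant from one of them,
$$
\sum_{s\neq t}\mu(g_{st})<0<\sum_{s\neq t}\theta_{st}(g_{st})\quad\text{for all }\theta\in\fM(E_N).
$$
Taking $\theta$ to be a point mass contradicts Lemma \ref{lem:sample}.
\end{proof}

\subsection{Classification of $T^R$ in the $\SOP_n$-hierarchy}

We can now build cycles in $T^R$ by averaging cycles in $T$. The argument applies to any digraph.

\begin{theorem}\label{thm:carry}
Let $D$ be a digraph, and let $\chi\colon D\to\{1,\ldots,N\}$, with $N\geq 2$, give adjacent vertices different colors.
\begin{enumerate}[$(a)$]
\item If every indiscernible sequence in $\M$ with $2$-type in $E_N$ carries $D$, then every indiscernible sequence of $x$-tuples in $T^R$ carries $D$.
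\item If every indiscernible sequence in $T^R$ carries $D$, then so does every indiscernible sequence in $\M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $S_D$ be the space of types of $T$ in the variables $(x^v)_{v\in D}$. For $\pi\in S_D$, let $\pi^{uv}\in S_2$ be its restriction to $(x^u,x^v)$.

Part $(a)$: Let $\mu$ be the $2$-type of an indiscernible sequence in $T^R$, and let $\theta$ be given by Proposition \ref{prop:sample}. Define the compact set
$$
Z=\{(q,\pi)\in E_N\times S_D:\pi^{uv}=q_{\chi(u)\chi(v)}\text{ for every edge }(u,v)\}.
$$
Given $q\in E_N$, there are $(\bbar^v)_{v\in D}$ with $\tp(\bbar^u,\bbar^v)=q$ for every edge $(u,v)$. If $\pi$ is the type of $(b^v_{\chi(v)})_{v\in D}$, then $(q,\pi)\in Z$. So $Z$ projects onto $E_N$, and $\theta$ lifts to a measure on $Z$. Let $\rho\in\fM(S_D)$ be the image of this lift. For each edge $(u,v)$, the restriction of $\rho$ to $(x^u,x^v)$ is the image of $\theta$ under $q\mapsto q_{\chi(u)\chi(v)}$. This is $\mu$, since $\chi(u)\neq\chi(v)$. Any realization of $\rho$ in $T^R$ is as required.

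Part $(b)$: Let $p$ be the $2$-type of an indiscernible sequence in $\M$. By assumption, some $\rho\in\fM(S_D)$ restricts to $\delta_p$ on every edge. Then the set of $\pi$ with $\pi^{uv}=p$ for every edge $(u,v)$ has $\rho$-measure $1$, and so is nonempty.
\end{proof}

Together with Fact \ref{fact:cyclic}, this gives our first main result.

\begin{corollary}\label{cor:SOPn}
For every integer $n\geq 3$, $T^R$ has $\SOP_n$ if and only if $T$ has $\SOP_n$. The same holds for $\SOP_r$, for every real $r\geq 3$.
\end{corollary}

The fully finite strong order property behaves differently, because the one wrong edge of a long cycle can be spread evenly over all of its edges.

\begin{proposition}\label{prop:infty}
$T^R$ is $\NSOP_\infty$ for every $T$.
\end{proposition}
\begin{proof}
Suppose $\vphi(\ra^l,\ra^m)=0$ for all $l<m$, and fix $\epsilon>0$. We may assume the sequence is indiscernible, with $2$-type $\mu$. Let $\rho\in\fM(S_n)$ be the average of the types of the $n$ cyclic shifts of $(\ra^0,\ldots,\ra^{n-1})$. For each $i\in\mathbb{Z}/n\mathbb{Z}$ we have $\rho_{i,i+1}=\frac{n-1}{n}\mu+\frac1n\mu^{\op}$. This tends to $\mu$ as $n\to\infty$. So, for large $n$, a realization of $\rho$ is an $n$-cycle with $\vphi<\epsilon$ on every edge.
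\end{proof}

\subsection{The strict order property}\label{sub:SOP}

Fix a linear subspace $\cA\seq C(S_2)$ containing the constants. The reader may take $\cA=C(S_2)$, as smaller spaces are needed only in Section \ref{sub:discrete}. Let $\cA'$ be the space of linear functionals on $\cA$, with the topology of pointwise convergence. This is a locally convex space whose continuous functionals are the evaluations at elements of $\cA$. Call a subset of $\fM(S_2)$ \emph{$\cA$-determined} if it is the preimage of a subset of $\cA'$ under restriction.

By Fact \ref{fact:types}, a set $\cP\seq\fM(S_2)$ is transitive in $T^R$ if and only if, for all $\rho\in\fM(S_3)$, $\rho_{01},\rho_{12}\in\cP$ implies $\rho_{02}\in\cP$. Until the end of Proposition \ref{prop:triples}, we make the following assumption.
\begin{itemize}
\item[$(\dagger)$] $\mu\in\fM(S_2)$ is the $2$-type of an indiscernible sequence $(\ra^l)_{l<\omega}$ in $T^R$, and $\cP\seq\fM(S_2)$ is a closed, transitive, $\cA$-determined set with $\mu\in\cP$ and $\mu^{\op}\notin\cP$.
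\end{itemize}
Our first step is to shrink $\cP$ to a convex set.

\begin{lemma}\label{lem:convex}
There is a closed, convex, transitive, $\cA$-determined set $\cK$ with $\mu\in\cK\seq\cP$.
\end{lemma}
\begin{proof}
For $\cK\seq\fM(S_2)$, let $\cK^2$ be the set of measures which agree on $\cA$ with $\rho_{02}$, for some $\rho\in\fM(S_3)$ such that $\rho_{01},\rho_{12}\in\cK$. The operation $\cK\mapsto\cK^2$ is monotone, and $\cK^2$ is $\cA$-determined. All the maps involved are continuous and affine, so if $\cK$ is closed and convex then so is $\cK^2$. By $(\dagger)$, $\cP^2\seq\cP$.

Consider the family of closed convex sets $\cK$ such that $\mu\in\cK\seq\cP$ and $\cK\seq\cK^2$. It contains $\{\mu\}$, as witnessed by $\rho=\tp(\ra^0,\ra^1,\ra^2)$. Suppose $\cK$ is the closure of the union of a chain $(\cK_i)$ in the family. Then $\cK^2$ is closed and contains each $\cK_i$, so $\cK$ is in the family. By Zorn's Lemma, the family has a maximal member $\cK$. But $\cK^2$ also belongs to the family, and so $\cK=\cK^2$. Thus $\cK$ is transitive and $\cA$-determined.
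\end{proof}

Fix $\cK$ as in the lemma, and let
$$
\cN=\{f\in\cA:\sigma(f)<0\text{ for all }\sigma\in\cK\}.
$$
Transitivity of $\cK$ is a statement about measures. Its dual is an inequality which holds at every triple in $\M$.

\begin{lemma}\label{lem:split}$~$
\begin{enumerate}[$(a)$]
\item There is $f\in\cN$ with $\mu^{\op}(f)>0$.
\item For every $f\in\cN$ there are $g,h\in\cN$ such that $f(a,c)\leq g(a,b)+h(b,c)$ for all $x$-tuples $a,b,c$ in $\M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cK'$ be the image of $\cK$ in $\cA'$. It is compact and convex, and its preimage is $\cK$.

Part $(a)$: Since $\mu^{\op}\notin\cK$, we can strictly separate $\mu^{\op}|_{\cA}$ from $\cK'$ by an element of $\cA$. Now subtract a constant.

Part $(b)$: In $\cA'\times\cA'\times\R$, consider the compact convex set
$$
\{(\rho_{01}|_{\cA},\ \rho_{12}|_{\cA},\ \rho_{02}(f)):\rho\in\fM(S_3)\}
$$
and the closed convex set $\cK'\times\cK'\times[0,\infty)$. These are disjoint: if $\rho_{01},\rho_{12}\in\cK$, then $\rho_{02}\in\cK$ and so $\rho_{02}(f)<0$. Separating them, we find $g_0,h_0\in\cA$ and $\lambda,\kappa\in\R$ such that
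$$
\sigma(g_0)+\tau(h_0)<\kappa<\rho_{01}(g_0)+\rho_{12}(h_0)-\lambda\rho_{02}(f)
$$
for all $\sigma,\tau\in\cK$ and $\rho\in\fM(S_3)$. Taking $\sigma=\tau=\mu$ and $\rho=\tp(\ra^0,\ra^1,\ra^2)$ gives $\lambda\mu(f)<0$. Since $\mu(f)<0$, we have $\lambda>0$, and we may rescale so that $\lambda=1$.

By the first inequality and compactness of $\cK$, we can write $\kappa=\kappa_1+\kappa_2$ in such a way that $g=g_0-\kappa_1$ and $h=h_0-\kappa_2$ belong to $\cN$. The second inequality, applied to the point mass at $\tp(a,b,c)$, gives $f(a,c)<g(a,b)+h(b,c)$.
\end{proof}

We now assemble these inequalities into a transitive relation in $T$. The relation will be on triples of $x$-tuples. With three coordinates, a step between two different coordinates can always be divided into two steps of the same kind, and Proposition \ref{prop:sample} controls exactly such steps.

\begin{proposition}\label{prop:triples}
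There are $q\in E_3$ and a closed transitive set $P$, in variables $\xbar=(x_1,x_2,x_3)$ and $\ybar=(y_1,y_2,y_3)$, such that $q\in P$ and $q^{\op}\notin P$. Moreover, $P$ is defined by conditions of the form $f(x_s,y_t)\leq c$, with $f\in\cA$ and $c\in\R$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:split}, we can choose $f_\eta\in\cN$ for $\eta\in 2^{<\omega}$ such that $\mu^{\op}(f_\emptyset)>0$ and
$$
f_\eta(x,z)\leq f_{\eta0}(x,y)+f_{\eta1}(y,z)\quad\text{for all }\eta.
$$
Attach to each $\eta$ a pair $(s_\eta,t_\eta)$ of distinct elements of $\{1,2,3\}$, as follows. The root receives $(1,2)$. If $\eta$ has received $(s,t)$, and $u$ is the remaining element, then $\eta0$ receives $(s,u)$ and $\eta1$ receives $(u,t)$. Let $F_\eta(\xbar,\ybar)=f_\eta(x_{s_\eta},y_{t_\eta})$. Applying the inequality above with $y_u$ as the middle point, we have
\begin{equation}\label{eq:tri}
F_\eta(\xbar,\zbar)\leq F_{\eta0}(\xbar,\ybar)+F_{\eta1}(\ybar,\zbar).
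\end{equation}
Let $\theta\in\fM(E_3)$ be given by Proposition \ref{prop:sample}. Since $s_\eta\neq t_\eta$ and $\mu\in\cK$,
\begin{equation}\label{eq:int}
\int F_\eta(q)\,d\theta(q)=\mu(f_\eta)<0\quad\text{for all }\eta.
\end{equation}
On the other hand, $F_\emptyset(q^{\op})=f_\emptyset((q_{21})^{\op})$, and so
\begin{equation}\label{eq:op}
\int F_\emptyset(q^{\op})\,d\theta(q)=\mu^{\op}(f_\emptyset)>0.
\end{equation}

For $q\in E_3$, applying (\ref{eq:tri}) to three terms of an indiscernible sequence with $2$-type $q$ gives $F_\eta(q)\leq F_{\eta0}(q)+F_{\eta1}(q)$. So the following limit is nondecreasing, and exists in $(-\infty,\infty]$:
$$
L_\eta(q)=\lim_{n\to\infty}\sum_{\nu\in 2^n}F_{\eta\nu}(q).
$$
Directly from the definition,
\begin{equation}\label{eq:add}
F_\eta(q)\leq L_\eta(q)\quad\text{and}\quad L_\eta(q)=L_{\eta0}(q)+L_{\eta1}(q).
\end{equation}
The sums defining $L_\emptyset$ are continuous in $q$, are bounded below by $F_\emptyset$, and have negative integrals by (\ref{eq:int}). By the Monotone Convergence Theorem, $\int L_\emptyset\,d\theta\leq 0$. Comparing with (\ref{eq:op}), we may fix $q\in E_3$ such that
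$$
L_\emptyset(q)<F_\emptyset(q^{\op}).
$$
Let $c_\eta=L_\eta(q)$. Then $c_\emptyset$ is finite, and hence every $c_\eta$ is finite by (\ref{eq:add}). Let $P$ be the closed set defined by
$$
\{F_\eta(\xbar,\ybar)\leq c_\eta:\eta\in 2^{<\omega}\}.
$$
We have $q\in P$ by (\ref{eq:add}), and $q^{\op}\notin P$ by the choice of $q$. Finally, if $(\xbar,\ybar)$ and $(\ybar,\zbar)$ satisfy $P$, then (\ref{eq:tri}) and (\ref{eq:add}) give
$$
F_\eta(\xbar,\zbar)\leq c_{\eta0}+c_{\eta1}=c_\eta\quad\text{for all }\eta.
$$
So $P$ is transitive.
\end{proof}

This proves our second main result.

\begin{theorem}\label{thm:SOP}
$T^R$ has the strict order property if and only if $T$ does.
\end{theorem}
\begin{proof}
Suppose $T^R$ has $\SOP$. By Proposition \ref{prop:rev}, applied to $T^R$, assumption $(\dagger)$ holds for some tuple $x$, with $\cA=C(S_2)$. Proposition \ref{prop:triples} gives an indiscernible sequence in $\M$ which is not reversible, and so $T$ has $\SOP$ by Proposition \ref{prop:rev}.

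Conversely, suppose $\psi(x,z)$ has $\SOP$ in $T$, witnessed by $(a^l,c^l)_{l<\omega}$. Realize in $T^R$ the point mass at the type of this sequence. Condition $(i)$ of Definition \ref{def:SOP} holds pointwise, and so is preserved by expectations. Therefore $\Ex{\psi(x,z)}$ has $\SOP$.
\end{proof}

In particular, the independence property in $T$ does not force a strict order in $T^R$. We record some examples.

\begin{corollary}$~$
\begin{enumerate}[$(a)$]
\item If $T$ is a simple unstable discrete theory, then $T^R$ has $\TP_2$ but is $\NSOP_3$, and hence $\NSOP$.
\item For every $n\geq 3$, there is a randomization which has $\SOP_n$ and is $\NSOP_{n+1}$.
\item Let $\cU$ be the Urysohn sphere. Then $\Th(\cU)^R$ has $\SOP_n$ for all $n\geq 3$, and is $\NSOP$. Every indiscernible sequence of $k$-tuples of random points is $(2k+2)$-cyclic.
\end{enumerate}
\end{corollary}
\begin{proof}
For $(a)$, simple theories are $\NSOP_3$ by \cite{Sh}, and $\TP_2$ is from \cite{BYrandom}. For $(b)$, apply Corollary \ref{cor:SOPn} to the generic metric space with distances in $\{0,1,\ldots,n\}$, which has $\SOP_n$ and is $\NSOP_{n+1}$ by \cite[Section 3.5]{CoTe}.

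For $(c)$, by \cite[Section 3.1]{CoTe}, $\Th(\cU)$ has $\SOP_n$ for all $n\geq 3$, and its indiscernible sequences of $m$-tuples are $(m+1)$-cyclic. They are therefore reversible, and the first sentence follows from Corollary \ref{cor:SOPn} and Theorem \ref{thm:SOP}. An edge of a cycle can be subdivided by indiscernibility, so indiscernible sequences of $2k$-tuples are also $(2k+2)$-cyclic. An even cycle is $2$-colorable, so we may apply Theorem \ref{thm:carry}$(a)$ with $N=2$.
\end{proof}

\subsection{Analogs in discrete logic}\label{sub:discrete}

Suppose now that $T$ is discrete, and that $T^R$ is presented as in \cite{BK}. Predicates of $T$ are uniform limits of real-valued combinations of formulas, so Theorem \ref{thm:SOP} does not directly address the classical strict order property. To recover the classical notion, we should allow only formulas on both sides. The following lemma is proved in Appendix \ref{appMT}.

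\begin{lemma}\label{lem:finite}
For every formula $\Phi$ of $T^R$, there is a finite Boolean algebra $\Delta$ of formulas of $T$ such that the value of $\Phi$ at a measure depends only on the restriction of that measure to $\Delta$.
\end{lemma}

\begin{theorem}\label{thm:discrete}
Let $T$ be discrete. Some formula of $T^R$ has $\SOP$ if and only if $T$ has the strict order property in the classical sense.
\end{theorem}
\begin{proof}
The reverse direction is as in Theorem \ref{thm:SOP}. Suppose a formula of $T^R$ has $\SOP$. The set $\cP$ given by Proposition \ref{prop:rev} is then the zero set of a formula $\Phi(x,y)$. Let $\Delta$ be as in Lemma \ref{lem:finite}, and let $\cA$ be the span of the indicator functions of its members. Then $(\dagger)$ holds, so we obtain $q$ and $P$ from Proposition \ref{prop:triples}.

Each condition $f(x_s,y_t)\leq c$, with $f\in\cA$, is equivalent to $\delta(x_s,y_t)$ for some $\delta\in\Delta$. There are only finitely many such formulas, and so $P$ is defined by a single formula $\vartheta(\xbar,\ybar)$. Let $(\bbar^l)_{l<\omega}$ be indiscernible with $2$-type $q$. Then $\vartheta(\M,\bbar^l)\seq\vartheta(\M,\bbar^{l+2})$ by transitivity, and $\bbar^{l+1}$ shows that the inclusion is proper.
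\end{proof}

Theorems \ref{thm:SOP} and \ref{thm:discrete} are different statements. The next example has no formula with $\SOP$, yet a predicate of $T$, and hence one of $T^R$, has $\SOP$. It is a directed version of the metric spaces of Casanovas and Wagner \cite{CaWa}, and is close to examples in \cite{Sh}.

\begin{example}
Call $d\colon X^2\to[0,1]$ a \emph{quasi-metric} if it satisfies the triangle inequality and vanishes exactly on the diagonal. Finite quasi-metric spaces with dyadic distances amalgamate by taking shortest paths, with sums truncated at $1$. Let $M$ be their Fra\"iss\'e limit, in the language with relations $d(x,y)\leq r$ for dyadic $r\in(0,1)$, and let $T=\Th(M)$.

The conditions $d(x,y)\leq r$, for all $r$, define a closed transitive set. For any $n$, $M$ contains a sequence with $d(a^l,a^m)=2^{-n}$ and $d(a^m,a^l)=1$ whenever $l<m$. By compactness, some indiscernible sequence is not reversible. So a predicate of $T$ has $\SOP$.

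Given $n\geq 1$, let $d_n$ be $d$ rounded up to a multiple of $2^{-n}$. Every formula of $T$ is a formula of some reduct $M_n=(M,d_n)$. We claim that $M_n$ is the Fra\"iss\'e limit of the finite quasi-metric spaces whose distances are multiples of $2^{-n}$. Let $A\seq M$ be finite and nonempty, and let $e$ be such a quasi-metric on $A\cup\{x\}$ extending $d_n$. Set
$$
d(x,a)=\min_{b\in A}\big(e(x,b)+d(b,a)\big)\quad\text{and}\quad d(a,x)=\min_{b\in A}\big(d(a,b)+e(b,x)\big).
$$
This extends $d$ to a quasi-metric, since $d(b,b')\leq e(b,x)+e(x,b')$ for $b,b'\in A$, and it rounds up to $e$. The claim follows. In particular, $\Th(M_n)$ has quantifier elimination.

Now we argue as in \cite{CoTe} that indiscernible sequences in $\Th(M_n)$ are $(2^n+1)$-cyclic. The cycle prescribes some of the distances on a set consisting of the constant coordinates and $2^n+1$ blocks of nonconstant coordinates. Shortest paths complete these to a quasi-metric, unless some path is shorter than the prescribed distance from its first point to its last. Such a path has length less than $1$, so it has at most $2^n$ points and misses a block. But the remaining blocks are realized by consecutive terms of the sequence, so there is no such path. Thus each $\Th(M_n)$ is $\NSOP$, and no formula of $T$ has $\SOP$.
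\end{example}

\section{Final Remarks and Questions}\label{sec:Qs}

The proof of Theorem \ref{thm:SOP} shows that if $T^R$ has $\SOP$, then this is witnessed by a predicate of the form $\Ex{\psi}$, evaluated at tuples whose types are point masses. The price is that the tuples become three times as long.

\begin{question}
Suppose some indiscernible sequence of $k$-tuples in $T^R$ is not reversible. Must the same be true of some indiscernible sequence of $2k$-tuples in $\M$?
\end{question}

By a theorem of Shelah, an unstable discrete theory has the independence property or the strict order property. Khanaki \cite{Kh} gives reasons to doubt that this remains true in continuous logic, with $\SOP$ as in Definition \ref{def:SOP}. In our terms, the issue is the following.

\begin{question}
If $T$ is a continuous $\NIP$ theory in which every indiscernible sequence is reversible, must $T$ be stable?
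\end{question}

Stability, $\NIP$, and $\SOP$ are now all known to pass between $T$ and $T^R$ in both directions. So if there is a counterexample, then there is one which is a randomization, and in which the convexity arguments of Section \ref{sub:SOP} are available.

\appendix

\section{Continuous Model Theory}\label{appMT}

\subsection{Reversible sequences}

We use the following separation theorem of Nachbin \cite[Chapter I]{Na}. Suppose $\preceq$ is a preorder with closed graph on a compact Hausdorff space $X$, and $u\not\preceq v$. Then there is a continuous order-preserving function $\psi\colon X\to[0,1]$ with $\psi(u)=1$ and $\psi(v)=0$.

\begin{proof}[Proof of Proposition \ref{prop:rev}]
Suppose $\psi(x,z)$ has $\SOP$, witnessed by $\epsilon$ and $(a^l,c^l)_{l<\omega}$. Let $\vphi(x,y)=\sup_z\max\{\psi(x,z)-\psi(y,z),0\}$. The zero set of $\vphi$ is closed and transitive. For $l<m$, we have $\vphi(a^l,a^m)=0$ and $\vphi(a^m,a^l)\geq\epsilon$. An indiscernible sequence satisfying these conditions is not reversible.

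Conversely, suppose $(a^l)_{l<\omega}$ is indiscernible with $2$-type $p$, and $P\seq S_2$ is closed and transitive, with $p\in P$ and $p^{\op}\notin P$. For $u,v\in S_2$, let $u\preceq v$ if either $u=v$, or there are $a,b,c$ with
$$
\tp(a,b)\in P,\qquad\tp(a,c)=u,\qquad\tp(b,c)=v.
$$
This relation has closed graph by compactness of $S_3$. It is transitive because $P$ is transitive and $\M$ is homogeneous. We have $p^{\op}\not\preceq p$. Indeed, $p^{\op}\neq p$, and if $\tp(a,b)\in P$ and $\tp(b,c)=p$, then $\tp(a,c)\in P$.

Nachbin's theorem gives an order-preserving predicate $\psi(x,z)$ with $\psi(p^{\op})=1$ and $\psi(p)=0$. Then $\psi(a^l,c)\leq\psi(a^m,c)$ for all $c$ and all $l<m$, while $\psi(a^{2l},a^{2l+1})=0$ and $\psi(a^{2l+2},a^{2l+1})=1$. So $(a^{2l},a^{2l+1})_{l<\omega}$ witnesses that $\psi$ has $\SOP$.
\end{proof}

\subsection{Formulas in the randomization of a discrete theory}

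\begin{proof}[Proof of Lemma \ref{lem:finite}]
We use induction on $\Phi$, regarding events as random elements of a two-element sort. An atomic formula is the probability of a formula of $T$, and connectives cause no difficulty. It remains to consider $\sup_z\Phi(x,z)$, the case of $\inf$ being the same.

Let $\delta_1,\ldots,\delta_k$ be the atoms of a finite algebra which works for $\Phi(x,z)$. For nonempty $I\seq\{1,\ldots,k\}$, let $\beta_I(x)$ say that $I$ is the set of $i$ for which $\exists z\,\delta_i(x,z)$ holds. The value of $\sup_z\Phi$ at $\sigma\in\fM(S_x(T))$ is the maximum of $\Phi$ over all $\rho\in\fM(S_{xz}(T))$ extending $\sigma$. So it depends only on the set of vectors $(\rho(\delta_i))_{i\leq k}$ which arise from such $\rho$. We claim that this set is
$$
\sum_I\sigma(\beta_I)\cdot\operatorname{conv}\{e_i:i\in I\},
$$
where $e_1,\ldots,e_k$ is the standard basis of $\R^k$. Every such vector lies in this sum, since $\beta_I\wedge\delta_i$ is inconsistent for $i\notin I$. Conversely, if $i\in I$, then the types containing $\beta_I\wedge\delta_i$ project onto the types containing $\beta_I$. So the restriction of $\sigma$ to $\beta_I$ lifts to a measure concentrated on $\beta_I\wedge\delta_i$. Taking convex combinations of these lifts for each $I$, and adding over $I$, proves the claim. Hence the algebra generated by the $\beta_I$ works for $\sup_z\Phi$.
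\end{proof}

\end{document}
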